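\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\eps{\varepsilon}
\def\I{\operatorname{I}}
\def\dv{\operatorname{div}}
\def\supp{\operatorname{supp}}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\la{\langle}
\def\ra{\rangle}

\title[Scattering under the exterior control condition]{Scattering for cubic NLS under the exterior control condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 3D defocusing cubic Schr\"odinger equation with variable coefficients and a compactly supported damping. Lafontaine and Shakarov proved scattering when the damping covers the whole region where the coefficients vary. They conjectured that it is enough for the damping to meet each trapped trajectory.

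Under this condition alone, and for any non-zero damping potential, we prove that an $H^1$ solution scatters in $H^1$ unless its energy tends to infinity. If the damping contains an arbitrarily small friction term of Pitaevskii type, then every $H^1$ solution scatters, and so does every focusing solution below the ground state. No convexity or repulsivity is assumed. In a non-trapping geometry, the damping can be arbitrarily weak and supported in any small ball. The main step is a Liouville theorem for solutions without radiation, which we obtain from their Gevrey regularity in time.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of the locally damped equation
\begin{equation}\label{eq:DNLS}
\begin{cases}
i\partial_t u+\Delta_G u+ia\,(u+i\nu\,\partial_t u)=|u|^2u,\\
u(0)=u_0\in H^1(\R^3).
\end{cases}
\end{equation}
We write $\Delta_G=\dv(G\nabla\,\cdot\,)$, where $G(x)$ is a smooth, real symmetric, positive definite matrix, equal to $\I$ outside a compact set. The function $a\in C_c^\infty(\R^3)$ is non-negative, and $\nu\geq0$ is a constant. The case $\nu=0$ is the damping by a potential studied by Lafontaine and Shakarov \cite{LS}. For $\nu>0$, the function $v=e^{-it/\nu}u$ solves
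$$(i-\nu a)\partial_tv=(-\Delta_G+\nu^{-1}+|v|^2)v,$$
which is Pitaevskii's dissipative model (see \cite{CMB}) with a localized friction coefficient. The mass and the energy are
$$M[u]=\int|u|^2,\qquad E[u]=\frac12\int G\nabla u\cdot\nabla\bar u+\frac14\int|u|^4.$$
We say that $u$ \emph{scatters in $H^s$} if $\|u(t)-e^{it\Delta}u_+\|_{H^s}\to0$ as $t\to+\infty$, for some $u_+\in H^s$.

When $G=\I$ and $a=0$, all solutions scatter in $H^1$ \cite{GV}. Extensions to obstacles \cite{PV} and to variable coefficients \cite{CD} rest on Morawetz inequalities, and so require repulsivity or smallness of the perturbation. In \cite{LS}, the matrix $G$ is arbitrary, but
\begin{equation}\label{eq:LS}
\supp(G-\I)\subset\{a>0\},
\end{equation}
so that the damping absorbs the errors in the Morawetz identities. Data in $H^{1+\eps}$ are then shown to scatter in $H^s$ for $s<1$. This was extended to magnetic fields in \cite{FMSWZ}, still under \eqref{eq:LS}. A nonlinear damping covering the non-repulsive part of a perturbation is treated in \cite{LS2}.

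The linear theory \cite{AK} needs much less. By a trajectory we mean the projection to $\R^3_x$ of a Hamiltonian curve of $G(x)\xi\cdot\xi$ with $\xi\neq0$. An open set $\omega$ satisfies the \emph{exterior control condition} if
\begin{equation}\label{eq:ECC}
\text{every trajectory that stays bounded for all }t\in\R\text{ meets }\omega.
\end{equation}
If $G$ is non-trapping, this holds for every $\omega$. It is conjectured at the end of the introduction of \cite{LS} that scattering holds as soon as $\{a>0\}$ satisfies the exterior control condition. The obstacles are the following.
\begin{enumerate}
\item \emph{No multiplier.} Control conditions of this type do not provide a convex weight \cite{Mi}. No virial identity prevents a solution from staying in the undamped region.
\item \emph{No damping at infinity.} The usual substitute is unique continuation from $\omega$, which needs a very high regularity in time. Here that regularity must be obtained on an unbounded domain, where the nonlinearity acts and nothing is observed.
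\item \emph{Borderline regularity.} Trapping causes a loss in the Strichartz estimates, and the contraction principle is not available in $H^1$.
\item \emph{Growth of the energy.} If $\nu=0$, the damping may increase $E$.
\end{enumerate}
We overcome the first three. The fourth is absent when $\nu>0$, because $\frac12M+\nu E$ is then non-increasing. Solutions are defined in \S\ref{ss:gwp}.

\begin{thm}\label{thm:main}
For all $\nu\geq0$ and $u_0\in H^1(\R^3)$, equation \eqref{eq:DNLS} has a unique solution $u$ on $\R_+$. Assume that $a\not\equiv0$ and that $\{a>0\}$ satisfies \eqref{eq:ECC}.
\begin{enumerate}
\item[(i)] If $\nu>0$, then $u$ scatters in $H^1$. Its norms in $L^2(\R_+,L^6)$ and $L^2(\R_+,H^1(B(0,R)))$ are bounded in terms of $\|u_0\|_{H^1}$ and $R$.
\item[(ii)] If $\nu=0$, then either $u$ scatters in $H^1$, or $E[u(t)]\to+\infty$ as $t\to+\infty$.
\end{enumerate}
\end{thm}

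For a non-zero damping, the conjecture therefore holds without restriction for every $\nu>0$. For $\nu=0$ it holds for every solution whose energy is bounded along one sequence of times tending to infinity. In both cases the data and the convergence are in $H^1$, which was left open in \cite{LS,FMSWZ} even under \eqref{eq:LS}; see Remark \ref{rk:LS}.

Theorem \ref{thm:main} follows from an estimate in which no damping appears. It takes the place of the Morawetz inequalities.

\begin{thm}\label{thm:obs}
Let $\omega\neq\emptyset$ be a bounded open set satisfying \eqref{eq:ECC}, and let $A,R,\mu>0$. There is $C>0$ with the following property. Let $I$ be any interval, let $f\in L^2(I,L^2)$ vanish for $|x|>R$, and let $u$ solve
$$i\partial_tu+\Delta_Gu=|u|^2u+f\quad\text{on }I\times\R^3,\qquad \|u\|_{L^\infty(I,H^1)}\leq A.$$
Then $\|u\|_{L^2(I,L^6)}+\|u\|_{L^2(I,H^1(B(0,R)))}\leq C(1+\cO_I)$, where
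\begin{equation}\label{eq:O}
\cO_I^2:=\int_I\Big(\|f(t)\|_{L^2}^2+\|(i\partial_t+\mu)u(t)\|_{H^{-1}(\omega)}^2\Big)dt.
\end{equation}
\end{thm}

Let us describe the proof. In \S\ref{s:prelim} we construct the solutions and collect linear estimates. In \S\ref{s:led} we prove Theorem \ref{thm:obs} up to one extra term, the amount of time during which $\|u(t)\|_{L^3}$ is not small. If this time is not bounded, a compactness argument (\S\ref{s:end}) produces a non-zero solution $w$ of the undamped equation with three properties: it receives no radiation from $t=-\infty$, it sends none to $t=+\infty$, and it is time-harmonic on $\omega$.

The heart of the paper is \S\ref{s:rig}, where we show that such a $w$ is a standing wave, hence zero. Outside a ball, we express incoming waves by the Duhamel formula from the past, and outgoing waves by the Duhamel formula from the future. The metric then only contributes a smoothing term. Inside the ball we use \eqref{eq:ECC}. It follows that the high frequencies in time of $w$ are controlled by those of $|w|^2w$. Dispersion in three dimensions is too weak for our norms to form an algebra. What we get, roughly, is $N(3r)\lesssim N(r)^{9/5}$ for the size $N(r)$ of the frequencies above $r$. As $9/5>\sqrt3$, this gives $N(r)\lesssim e^{-cr^\alpha}$ for some $\alpha>\frac12$, which is what a Carleman estimate needs.

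Several ideas come from earlier work. Regularity in time of non-dispersing solutions goes back to Hale and Raugel \cite{HR}, and Joly and Laurent \cite{JL} combined it with unique continuation to stabilize semilinear waves; see also \cite{LL}. The closest result for NLS is due to Loyola \cite{Lo}. He proves unique continuation under geometric control on compact surfaces, on some compact three-manifolds, and on $\R^2$ when $\omega$ contains a neighborhood of infinity. On the compact manifolds he deduces stabilization for the energy-dissipating feedback of \cite{DGL}. Filippas, Laurent and L\'eautaud \cite{FLL} showed that Gevrey~$2$ regularity in time suffices for unique continuation. Pairing incoming and outgoing waves with the two Duhamel formulas was used by Tao \cite{Ta} for radial solutions, and our treatment of the distant past follows \cite{Ta,DM}.

The sign of the nonlinearity plays no role in \S\ref{s:led} and \S\ref{s:rig}. In Appendix \ref{app:foc} we use this to prove scattering below the ground state for the focusing equation with $\nu>0$. The focusing problem was also raised in \cite{LS}.

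Two parts of the conjecture are not settled here. First, we do not know whether the second alternative in Theorem \ref{thm:main}(ii) can occur. For the usual bump functions $a$, the growth would be at most polylogarithmic (Remark \ref{rk:growth}). Second, we need $a\not\equiv0$. For the undamped equation in a non-trapping geometry, we obtain scattering only after adding an arbitrarily small source (Remark \ref{rk:force}).

\subsection*{Notations}
We set $P=-\Delta_G$, $D_t=i\partial_t$ and $\cL=D_t-P$. The Fourier transform in time turns $D_t$ into multiplication by $\tau$, and the \emph{time spectrum} of a function is the support of this transform. We write $B_R=B(0,R)$ and $L^pX=L^p(I,X)$.

Except in \S\ref{ss:str} and \S\ref{ss:gwp}, where they play no role, $\omega$ and $\mu$ are as in Theorem \ref{thm:obs}. We fix $R_0\geq1$ such that $B_{R_0}$ contains $\overline\omega$ and the spatial supports of $G-\I$, $a$ and $f$. We put
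$$R_1=20R_0,\qquad \Omega=\{|x|>R_1\},\qquad \Sigma=\{R_1+1\leq|x|\leq R_1+3\},$$
and fix a real $\chi\in C_c^\infty(B_{R_1+3})$ equal to $1$ on $B_{R_1+2}$. We also view $B_{R_1+3}$ as a subset of a large torus $\T$, on which $G$ is extended by $\I$.

An \emph{$A$-solution} on $I$ is a solution of
\begin{equation}\label{eq:forced}
\cL u=\sigma|u|^2u+f,\qquad \|u\|_{L^\infty(I,H^1)}\leq A,
\end{equation}
with $f\in L^2(I,L^2)$ supported in $I\times B_{R_0}$. It is continuous in $L^2$ and weakly continuous in $H^1$. The sign $\sigma=\pm1$ is arbitrary until \S\ref{s:end}. Implicit constants may depend on $G$, $a$, $\nu$, $\omega$, $\mu$, $R_0$ and $A$, but not on $I$.

\section{Preliminaries}\label{s:prelim}

\subsection{Strichartz estimates}\label{ss:str}
For $e^{it\Delta}$ we use the dispersive estimates, the Strichartz estimates including the endpoint $L^2L^6$ \cite{KT}, and the local smoothing estimate
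\begin{equation}\label{eq:Kato}
\|\theta e^{it\Delta}\varphi\|_{L^2(\R,H^{s+1/2})}\lesssim\|\varphi\|_{H^s},\qquad\theta\in C_c^\infty(\R^3),\ s\in\R,
\end{equation}
together with its dual. For $\cL$ we use the following form of the estimates of \cite{BGT,ST}, valid for any $G$. Set
$$\cN(U)=\|U\|_{L^2H^1}+\|\cL U\|_{L^2L^2}.$$

\begin{lem}\label{lem:str}
Let $|I|\geq1$, and let $U$ be defined on $I\times\T$ or $I\times\R^3$, with $\cN(U)<\infty$. Then
$$\|U\|_{L^2L^6}\lesssim\cN(U)^{\frac{14}{15}}\|U\|_{L^2L^2}^{\frac1{15}},\qquad\text{and}\qquad\|U\|_{L^2L^q}=o(\sqrt q)\quad\text{as }q\to\infty.$$
\end{lem}

\begin{proof}
We start with $\T$. The Laplace--Beltrami operator $\Delta_g$ of $g=G^{-1}$ differs from $\Delta_G$ by a first order operator. So $F=(i\partial_t+\Delta_g)U$ satisfies $\|F\|_{L^2L^2}\lesssim\cN(U)$. Let $U_j,F_j$, $j\geq0$, be the dyadic pieces of $U,F$ with respect to $\sqrt{-\Delta_g}$. By \cite[\S2]{BGT}, a function $\varphi$ of frequency $2^j$ satisfies Bernstein's inequalities, and $\|e^{it\Delta_g}\varphi\|_{L^2(J,L^6)}\lesssim\|\varphi\|_{L^2}$ whenever $|J|\leq2^{-j}$.

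Cut $I$ into such intervals, with $|J|\sim2^{-j}$. On each one, write the Duhamel formula from a time where $\|U_j\|_{L^2}$ is minimal. Summing the squares gives
$$\|U_j\|_{L^2L^6}\lesssim2^{-j/2}c_j,\qquad c_j:=2^j\|U_j\|_{L^2L^2}+\|F_j\|_{L^2L^2},\qquad\|c\|_{\ell^2}\lesssim\cN(U).$$
By Bernstein's inequality, $\|U\|_{L^2L^q}\lesssim\sum_j2^{-3j/q}c_j$, uniformly in $q\geq6$. This is $o(\sqrt q)$ because $c\in\ell^2$. The first claim follows by interpolating the case $q=7$ with $L^2L^2$. On $\R^3$, apply this to $\chi U$, and repeat the argument with the flat Laplacian for $(1-\chi)U$.
\end{proof}

\subsection{Global well-posedness, mass and energy laws}\label{ss:gwp}
By a solution of \eqref{eq:DNLS} we mean a distributional solution $u\in L^\infty_{\rm loc}([0,\infty),H^1)\cap C([0,\infty),L^2)$ such that $\nu a\partial_tu\in L^2_{\rm loc}([0,\infty),L^2)$.

\begin{prop}\label{prop:gwp}
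For $u_0\in H^1$, equation \eqref{eq:DNLS} has a unique solution. For all $0\leq s\leq t$,
\begin{equation}\label{eq:lyap}
\tfrac12M[u(t)]+\nu E[u(t)]+\int_s^t\!\!\int a|u+i\nu\partial_tu|^2\leq\tfrac12M[u(s)]+\nu E[u(s)].
\end{equation}
If $\nu=0$, then also
\begin{equation}\label{eq:energy}
E[u(t)]+\int_s^t\!\!\int a\,G\nabla u\cdot\nabla\bar u\leq E[u(s)]+\frac12\int_s^t\!\!\int(\Delta_Ga)|u|^2.
\end{equation}
\end{prop}

\begin{proof}
With $\kappa=(i-\nu a)^{-1}$, the equation reads $\partial_tu=\kappa(Pu-iau+|u|^2u)$. We have $\operatorname{Re}\kappa\leq-c\nu a$. Since $a\geq0$ is smooth, $|\nabla\kappa|\lesssim\nu|\nabla a|\lesssim\nu\sqrt a$. Integrating by parts,
\begin{equation}\label{eq:diss}
\operatorname{Re}\la\kappa Pv,v\ra\leq C\|v\|_{L^2}^2,\qquad v\in H^1.
\end{equation}
For $\lambda>0$, the operator $\lambda-\kappa P=-\kappa(P+\lambda\nu a-i\lambda)$ maps $H^2$ onto $L^2$. So $\kappa P$ generates a semigroup on $L^2$, by the Lumer--Phillips theorem.

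Replace $|u|^2u$ by the Lipschitz function $\min(|u|^2,n)u$, and $u_0$ by data in $H^2$ converging to $u_0$ in $H^1$. We get global solutions $u_n\in W^{1,\infty}_{\rm loc}L^2\cap L^\infty_{\rm loc}H^2$. Let $E_n$ be the corresponding energy and $f_n=-ia(u_n+i\nu\partial_tu_n)$. Then
$$\frac12\frac d{dt}M[u_n]=\operatorname{Im}\la f_n,u_n\ra,\qquad\frac d{dt}E_n[u_n]=\operatorname{Im}\la f_n,i\partial_tu_n\ra.$$
This gives \eqref{eq:lyap} for $u_n$ and $E_n$. If $\nu=0$, inserting the equation in the second identity and integrating by parts gives \eqref{eq:energy} as well. Hence $u_n$ is bounded in $L^\infty_{\rm loc}H^1\cap W^{1,\infty}_{\rm loc}H^{-1}$, and a subsequence converges weakly in $H^1$ for each $t$. By Rellich's theorem and lower semicontinuity, the limit is a solution and satisfies both inequalities with $s=0$. The case $s>0$ will follow from uniqueness.

For uniqueness we use Yudovich's argument, as in \cite{BGT}. Let $u,\tilde u$ be two solutions with the same data, and $y=\|u-\tilde u\|_{L^2}^2$. Fix $T\geq1$. By \eqref{eq:diss}, H\"older's inequality and the bounds in $L^2\cap L^6$,
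$$y'\leq C\big(1+\|u\|_{L^{2q}}^2+\|\tilde u\|_{L^{2q}}^2\big)\,y^{1-\frac3{2q}}\quad\text{on }[0,T],$$
with $C$ independent of $q\geq3$. Therefore $y(t)^{\frac3{2q}}\leq\frac Cq\int_0^T(1+\|u\|_{L^{2q}}^2+\|\tilde u\|_{L^{2q}}^2)$. By Lemma \ref{lem:str}, the right-hand side tends to $0$ as $q\to\infty$. This forces $y(t)=0$.
\end{proof}

\subsection{A resolvent estimate}
Condition \eqref{eq:ECC} enters the proof of Theorem \ref{thm:obs} only here. It implies that every trajectory in $\T$ meets $\tilde\omega=\omega\cup(\T\setminus\overline{B_{R_1+1}})$. By compactness of $\{G\xi\cdot\xi=1\}$, we can fix a real $b\in C_c^\infty(\tilde\omega)$ such that every trajectory in $\T$ meets $\{b\neq0\}$. Note that $b\chi$ is supported in $\omega\cup\Sigma$. The next estimate is classical; see for instance \cite{BZ}.

\begin{lem}\label{lem:res}
For all $\tau\in\R$ and $v\in H^2(\T)$,
$$\|v\|_{H^1}+\la\tau\ra^{\frac12}\|v\|_{L^2}\lesssim\|(P-\tau)v\|_{L^2}+\la\tau\ra^{\frac12}\|bv\|_{L^2}.$$
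\end{lem}

\begin{proof}
Pairing $(P-\tau)v$ with $v$ proves the case $\tau\leq-1$, and shows that it suffices to bound the second term on the left. If this fails, there are $\tau_n\geq-1$ and $v_n$ with $\|v_n\|_{L^2}=1$, $\|bv_n\|_{L^2}\to0$ and $\|(P-\tau_n)v_n\|_{L^2}=o(\la\tau_n\ra^{1/2})$.

If $\tau_n$ has a bounded subsequence, we obtain an eigenfunction of $P$ vanishing on an open set. This contradicts elliptic unique continuation. Otherwise $\tau_n=h_n^{-2}\to\infty$ and $(h_n^2P-1)v_n=o(h_n)$. A semiclassical measure of $(v_n)$ is then a flow-invariant probability measure on $\{G\xi\cdot\xi=1\}$ \cite[Ch.~5]{Zw}. It vanishes above $\{b\neq0\}$, which contradicts the choice of $b$.
\end{proof}

\subsection{Incoming and outgoing waves}
A function $U\in L^\infty(\R,H^1)\cap C(\R,L^2)$ has \emph{no incoming radiation} if $e^{-it\Delta}U(t)\rightharpoonup0$ as $t\to-\infty$. It has \emph{no outgoing radiation} if the same holds as $t\to+\infty$. The next lemma will let us pass these properties to weak limits.

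\begin{lem}\label{lem:tail}
Let $u$ be an $A$-solution on $I$ with $\|f\|_{L^2L^2}\leq1$, and let $\varphi\in\mathcal S(\R^3)$. For $t_0\in\R$, $x_0\in\R^3$ and $\ell\geq1$, the function
$$t\mapsto\big\la u(t),e^{i(t-t_0)\Delta}\varphi(\cdot-x_0)\big\ra$$
varies by at most $C_\varphi\ell^{-1/2}$ on each of the sets $I\cap\{\pm(t-t_0)\geq\ell\}$, uniformly in $t_0,x_0$.
\end{lem}

\begin{proof}
We have $(i\partial_t+\Delta)u=\sigma|u|^2u+f-\dv((G-\I)\nabla u)$. The free wave has norm $O(|t-t_0|^{-3/2})$ in $W^{1,\infty}$. So the derivative of the function is $O\big((1+\|f(t)\|_{L^2})|t-t_0|^{-3/2}\big)$.
\end{proof}

The region $\Omega$ is covered by the six cones $\Gamma=\{x\in\Omega:x\cdot\mathbf e>|x|/2\}$, where $\pm\mathbf e$ runs over the canonical basis. For each cone, choose smooth Fourier multipliers $m^+$ and $m^-$ with $m^++m^-=1$. For $|\xi|\geq1$ we require them to be homogeneous of degree $0$, with
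$$\xi\cdot\mathbf e\leq|\xi|/4\ \text{ on }\supp m^-,\qquad-\xi\cdot\mathbf e\leq|\xi|/4\ \text{ on }\supp m^+.$$
They are bounded on $L^p$ for $1<p<\infty$.

\begin{lem}\label{lem:cone}
If $g\in H^{-4}$ is supported in $B_{R_0}$, then for all $t\geq0$,
$$\|m^-e^{it\Delta}g\|_{W^{2,7}(\Gamma)}+\|m^+e^{-it\Delta}g\|_{W^{2,7}(\Gamma)}\lesssim\la t\ra^{-\frac{15}{14}}\|g\|_{H^{-4}}.$$
\end{lem}

\begin{proof}
By symmetry we only treat $m^-$. Split it smoothly into parts supported in $|\xi|\leq2$ and in $|\xi|\geq1$. The first part is handled by the $L^{7/6}\to L^7$ dispersive estimate, and by Sobolev embedding for $t\leq1$.

The second part has a convolution kernel with phase $z\cdot\xi-t|\xi|^2$. We need it at $z=x-y$ with $x\in\Gamma$ and $|y|\leq2R_0$, where $z\cdot\mathbf e\geq|z|/3$ and $|z|\sim|x|$. The angle between $z$ and $\xi$ is then bounded below, so $|z-2t\xi|\gtrsim|z|+t|\xi|$. Each integration by parts in $\xi$ gains a factor $|\xi|^{-1}(|z|+t|\xi|)^{-1}$. Thus the kernel and all its derivatives are $O((|x|+t)^{-\infty})$.
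\end{proof}

\section{Local energy decay}\label{s:led}

The main result of this section is a weak form of Theorem \ref{thm:obs}. We prove it in \S\ref{ss:led}. In \S\ref{ss:crit} we show that such bounds imply scattering.

\begin{prop}\label{prop:led}
For each $A$ there is $\delta>0$ such that, for all $R$ and every $A$-solution on a bounded interval $I$,
$$\|u\|_{L^2L^6}+\|u\|_{L^2H^1(B_R)}\lesssim_R1+\cO_I+|\mathcal E|^{\frac12},\qquad\mathcal E:=\{t\in I:\|u(t)\|_{L^3}>\delta\}.$$
\end{prop}

\subsection{Proof of Proposition \ref{prop:led}}\label{ss:led}
We may assume $|I|\geq3$. Set
$$X=\|u\|_{L^2L^6},\quad Y=\|u^3\|_{L^2L^{6/5}},\quad Z=\|u\|_{L^2L^2(B_{R_1})},\quad\Theta=1+\cO_I+Y+(XY)^{\frac12}.$$

\textbf{Step 1 -- the exterior region.} Let $\phi(x)=h(\la x\ra)$, where $h$ is smooth, convex and non-decreasing, is constant for $s\leq\la R_0\ra$, and satisfies $h(s)=s$ for $s\geq\la R_1\ra$. Since $\nabla\phi=0$ on $B_{R_0}$, the flat Morawetz identity holds:
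$$\frac d{dt}\operatorname{Im}\int\bar u\,\nabla u\cdot\nabla\phi=\int2\nabla^2\phi\,\nabla u\cdot\nabla\bar u-\frac12\Delta^2\phi\,|u|^2+\frac\sigma2\Delta\phi\,|u|^4.$$
It is justified by mollification in $x$, as $|u|^2u\in L^\infty L^2$. The function $\phi$ is convex. On $\Omega$ we have $\nabla^2\phi\geq\la x\ra^{-3}$ and $-\Delta^2\phi=15\la x\ra^{-7}$. Also $\iint|u|^4\leq XY$. Hence
\begin{equation}\label{eq:shell}
\|u\|_{L^2H^1(B_R\cap\Omega)}\lesssim_R\Theta+Z.
\end{equation}
Next, $(i\partial_t+\Delta)(1-\chi)u=\sigma(1-\chi)|u|^2u-[\Delta,\chi]u$. The endpoint Strichartz estimate gives
\begin{equation}\label{eq:ext}
\|(1-\chi)u\|_{L^2L^6}\lesssim\Theta+Z.
\end{equation}

\textbf{Step 2 -- the interior region.} Let $\psi\in C_c^\infty(\mathring I)$ be equal to $1$ at distance at least $1$ from the endpoints, with $|\psi|+|\psi'|\lesssim1$. Consider $W=\psi\chi u$ on $\R\times\T$, and put
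$$\cN'=\cN(W)+\|\la D_t\ra^{\frac12}W\|_{L^2L^2}<\infty.$$
We have $\cL W=\sigma|u|^2W+\psi f+\psi[\Delta,\chi]u+i\psi'\chi u$, and $|u|^2$ is bounded in $L^\infty L^3$. By \eqref{eq:shell},
$$\|W\|_{L^2L^2}\lesssim\Theta+Z,\qquad\|\cL W\|_{L^2L^2}\lesssim\|W\|_{L^2L^6}+\Theta+Z.$$
Moreover $\|\la D_t\ra bW\|_{L^2H^{-1}}\lesssim\Theta+Z$. For the part of $bW$ supported in $\omega$, this follows from \eqref{eq:O}. For the part supported in $\Sigma$, it follows from the equation and \eqref{eq:shell}. By Cauchy--Schwarz, $\|\la D_t\ra^{1/2}bW\|_{L^2L^2}^2\lesssim\cN'(\Theta+Z)$.

Apply Lemma \ref{lem:res} to $\widehat W(\tau)$, integrate in $\tau$, and use Lemma \ref{lem:str}. We get
$$\cN'\lesssim(\cN')^{\frac{14}{15}}(\Theta+Z)^{\frac1{15}}+(\cN')^{\frac12}(\Theta+Z)^{\frac12}+\Theta+Z.$$
With \eqref{eq:ext}, this gives
\begin{equation}\label{eq:int}
\cN'+X\lesssim\Theta+Z.
\end{equation}

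\textbf{Step 3 -- low frequencies.} We claim that for all $\eps,\lambda>0$ there is $C$ such that, for $|\tau|\leq\lambda$ and $v\in H^1(\R^3)$,
\begin{equation}\label{eq:low}
\|v\|_{L^2(B_{R_1})}\leq\eps\|\la x\ra^{-2}v\|_{L^2}+C\|(P-\tau)v\|_{H^{-1}}+C\|(\tau+\mu)v\|_{H^{-1}(\omega)}.
\end{equation}
Otherwise, take a sequence of counterexamples normalized in $L^2(B_{R_1})$. It is bounded in $\la x\ra^2L^2$, hence in $H^1_{\rm loc}$ by ellipticity. In the limit we find $\tau$ and a tempered $v\neq0$ with $(P-\tau)v=0$, and $(\tau+\mu)v=0$ on $\omega$. If $\tau\neq-\mu$, this contradicts unique continuation. If $\tau=-\mu$, then $(\mu-\Delta)v$ has compact support. So $v\in H^1$, and $v=0$ since $P\geq0$. This proves \eqref{eq:low}.

Apply \eqref{eq:low} to $\widehat{\psi u}(\tau)$ for $|\tau|\leq\lambda$. Note that $\|\la x\ra^{-2}u\|_{L^2L^2}\lesssim X$ and $\|\cL(\psi u)\|_{L^2H^{-1}}\lesssim\Theta$. Using $\cN'$ for $|\tau|>\lambda$, we obtain
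$$Z\leq C(\eps X+\lambda^{-\frac12}\cN')+C_{\eps,\lambda}\Theta,$$
with $C$ independent of $\eps$ and $\lambda$. For $\eps$ small and $\lambda$ large, \eqref{eq:int} yields $X+Z+\cN'\lesssim\Theta$, and hence $X+Z+\cN'\lesssim1+\cO_I+Y$. By H\"older's inequality, $Y\leq\delta^2X+C|\mathcal E|^{1/2}$. We choose $\delta$ small and conclude with \eqref{eq:shell}.\qed

\subsection{A scattering criterion}\label{ss:crit}

\begin{prop}\label{prop:crit}
Let $u$ be an $A$-solution on $\R_+$ which belongs to $L^2L^6$, and to $L^2H^1(B_R)$ for all $R$. Then $u$ scatters in $L^2$. If $E[u(t)]$ has a limit as $t\to+\infty$, then $u$ scatters in $H^1$.
\end{prop}

\begin{proof}
By H\"older's inequality, $\||u|^2u\|_{L^2W^{1,6/5}}\lesssim\|u\|_{L^2L^6}$. Let $v$ solve $(i\partial_t+\Delta)v=\sigma|u|^2u$ with $v(0)=u(0)$. Then $v\in L^\infty H^1\cap L^2W^{1,6}$, and $v$ scatters in $H^1$. The difference $z=u-v$ belongs to $L^\infty H^1$ and to each $L^2H^1(B_R)$. It solves
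$$(i\partial_t+\Delta)z=g:=f-\dv((G-\I)\nabla u)\in L^2H^{-1},\qquad z(0)=0.$$
For each cone $\Gamma$ and $0\leq t\leq T$,
$$z(t)=m^+e^{i(t-T)\Delta}z(T)+i\int_t^Tm^+e^{i(t-s)\Delta}g\,ds-i\int_0^tm^-e^{i(t-s)\Delta}g\,ds.$$
Let $\theta\in C_c^\infty(\Gamma)$. Use \eqref{eq:Kato} for the first term, and Lemma \ref{lem:cone} with Young's inequality for the other two. This bounds $\theta z$ in $L^2((0,T),H^{3/2})$, uniformly in $T$. It follows that $[\Delta,\chi]z\in L^2H^{1/2}$. By the dual of \eqref{eq:Kato}, $(1-\chi)z$ scatters in $H^1$. So there is $u_+\in H^1$ with
$$u(t)=e^{it\Delta}u_++\chi z(t)+o(1)\quad\text{in }H^1.$$
Since $\chi z\in L^2H^1$ and $\partial_t(\chi z)\in L^2H^{-1}$, we have $\chi z(t)\to0$ in $L^2$, hence in $L^4$. This proves the first claim. Next, $e^{it\Delta}u_+\to0$ in $L^4$ and in $H^1_{\rm loc}$. Therefore
$$2E[u(t)]=\|\nabla u_+\|_{L^2}^2+\la P\chi z(t),\chi z(t)\ra+o(1).$$
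The second term on the right is integrable in $t$. If it has a limit, that limit is zero, and $\chi z(t)\to0$ in $H^1$.
\end{proof}

\section{Solutions without radiation}\label{s:rig}

This section proves the following Liouville theorem.

\begin{prop}\label{prop:liou}
Let $w\in L^\infty(\R,H^1)$ solve $\cL w=\sigma|w|^2w$. Assume that $w$ has no incoming and no outgoing radiation, and that
\begin{gather}
\lim_{R\to\infty}\ \sup_{t\in\R}\|w(t)\|_{L^3(|x|>R)}=0,\label{eq:tight}\\
(D_t+\mu)w=0\quad\text{on }\R\times\omega.\label{eq:harm}
\end{gather}
Then $w=e^{i\mu t}Q$, where $Q\in H^1$ solves $PQ+\mu Q+\sigma|Q|^2Q=0$.
\end{prop}

We prove a linear estimate in \S\ref{ss:high}, deduce regularity in time in \S\ref{ss:gev}, and conclude in \S\ref{ss:uc}.

\subsection{An estimate at high frequency in time}\label{ss:high}
For a space $X$ of functions of $x$, set $\|U\|_{[X]}=\sup_t\|U\|_{L^2((t,t+1),X)}$. Define
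$$\cZ=L^{7/6}\cap L^{6/5},\qquad\|v\|_{\cY}=\|v\|_{L^2(B_{R_1})}+\|v\|_{(L^6+L^7)(\Omega)}.$$
Let $\mathcal H_\lambda$ be the space of all $U\in L^\infty(\R,H^1)$ with $\cL U\in L^\infty(\R,\cZ)$ which have no incoming and no outgoing radiation, vanish on $\R\times\omega$, and have time spectrum in $\{|\tau|\geq\lambda\}$. Fix $\rho\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$.

\begin{lem}\label{lem:high}
For $\lambda$ large, $U\in\mathcal H_\lambda$ and $R>0$,
$$\|U\|_{[\cY]}\lesssim\|\cL U\|_{[\cZ]},\qquad\|U\|_{[L^2(B_R)]}\leq\eps_R(\lambda)\|\cL U\|_{[\cZ]},$$
where $\eps_R(\lambda)\to0$ as $\lambda\to\infty$.
\end{lem}

\begin{proof}
Let $F=\cL U$. By homogeneity we may assume $\|F\|_{[\cZ]}\leq1$. Put $y=\|U\|_{[L^2(B_{R_1+3})]}$, which is finite. Below, $o(1)$ refers to $\lambda\to\infty$ and is uniform in $U$.

The multiplier $i\tau^{-1}(1-\rho(2\tau/\lambda))$ has a kernel $K_\lambda$ with $\|K_\lambda\|_{L^1(\R)}\lesssim\lambda^{-1}$, and $U=K_\lambda*\partial_tU$. By the equation,
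\begin{equation}\label{eq:weak}
\|\theta U\|_{[H^{-2}]}\lesssim_\theta\lambda^{-1}\big(1+\|U\|_{[L^2(B_R)]}\big),\qquad\theta\in C_c^\infty(B_R).
\end{equation}
In particular $g=-\dv((G-\I)\nabla U)$ satisfies $\|g\|_{[H^{-4}]}\lesssim\lambda^{-1}(1+y)$.

\textbf{Step 1 -- the exterior region.} We have $(i\partial_t+\Delta)U=F+g$. Since $U$ has no radiation, for each cone $\Gamma$ we have, in $\mathcal S'(\R^3)$,
$$U(t)=-i\int_{-\infty}^tm^-e^{i(t-s)\Delta}(F+g)\,ds+i\int_t^{+\infty}m^+e^{i(t-s)\Delta}(F+g)\,ds.$$
Let $J$ be a unit interval, $T\geq1$, and $J_T=J+[-T,T]$. Write $U=U_1+U_2+U_3$ on $J$, where the three terms come from $\mathbf 1_{J_T}F$, from $(1-\mathbf 1_{J_T})F$, and from $g$. The dispersive estimate and Lemma \ref{lem:cone} give
$$\|U_2\|_{L^\infty(J,L^7)}\lesssim T^{-\frac1{14}},\qquad\|U_3\|_{L^\infty(J,L^7(\Gamma))}\lesssim\lambda^{-1}(1+y).$$
For $\theta\in C_c^\infty(\Gamma)$ we also have
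$$\|U_1\|_{L^2(J,L^6)}\leq C_T,\qquad\|\theta U_1\|_{L^2(J,H^{1/4})}\lesssim_\theta C_T.$$
The first bound is the endpoint Strichartz estimate. For the second, Sobolev embedding bounds $F$ in $L^{8/5}(J_T,W^{-1/4,4/3})$. We combine the dual Strichartz estimate for the pair $(8/3,4)$ with \eqref{eq:Kato} for $s=-1/4$. Since $8/5<2$, the Christ--Kiselev lemma \cite{CK} allows the restriction to $s<t$ or to $s>t$ in the integrals.

Taking $T=1$ and summing over the cones, we get
\begin{equation}\label{eq:far}
\|U\|_{[(L^6+L^7)(\Omega)]}\lesssim1+\lambda^{-1}y.
\end{equation}
So the right-hand side of \eqref{eq:weak} is $\lesssim_R\lambda^{-1}(1+y)$ for every $R$. Now use \eqref{eq:weak} for the spatial frequencies $|\xi|\leq r$ of $\theta U$, and the three bounds above for $|\xi|>r$:
$$\|\theta U\|_{[L^2]}\lesssim_\theta C_Tr^{-\frac14}+T^{-\frac1{14}}+r^2\lambda^{-1}(1+y),\qquad r\geq1.$$
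Choosing $T$, then $r$, then $\lambda$ large, we conclude that
\begin{equation}\label{eq:comp}
\|U\|_{[L^2(K)]}=o(1)(1+y)\quad\text{for each compact }K\subset\Omega.
\end{equation}

\textbf{Step 2 -- the interior region.} We argue by duality. On $\T$, let $\mathcal A_\tau=\tau-P+i\la\tau\ra^{1/2}b^2$. Since $\la\tau\ra^{1/2}\|bv\|_{L^2}^2=\operatorname{Im}\la\mathcal A_\tau v,v\ra$, Lemma \ref{lem:res} gives
$$\|v\|_{H^1}+\la\tau\ra^{\frac12}\|v\|_{L^2}\lesssim\|\mathcal A_\tau v\|_{L^2}.$$
As $\mathcal A_\tau:H^2\to L^2$ is Fredholm of index zero, it is invertible.

Let $\psi(t)$ be a translate of a fixed cutoff, equal to $1$ on $J$. Set $W=\psi\chi U$ and $\widehat\Phi(\tau)=\mathcal A_\tau^{-1}\widehat W(\tau)$. Then
$$\cN(\Phi)+\|\la D_t\ra^{\frac12}\Phi\|_{L^2L^2}\lesssim\|W\|_{L^2L^2}\lesssim y.$$
From $W=\partial_t(\psi\chi K_\lambda*U)-\psi'\chi K_\lambda*U$ we get $\|\la D_t\ra^{-1}W\|_{L^2L^2}\lesssim\lambda^{-1}y$. Therefore
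$$\|\Phi\|_{L^2L^2}\lesssim\|\la D_t\ra^{-\frac12}W\|_{L^2L^2}\lesssim\lambda^{-\frac12}y,$$
and Lemma \ref{lem:str} gives $\|\Phi\|_{L^2L^6}\lesssim\lambda^{-1/30}y$.

Pair the identity $W=\cL\Phi+i\la D_t\ra^{1/2}b^2\Phi$ with $W$ in space and time. We have
$$\cL W=\psi\chi F+i\psi'\chi U+\psi[\Delta,\chi]U.$$
Since $U=0$ on $\omega$, the function $bW$ is supported in $\Sigma$. Hence
$$\|W\|_{L^2L^2}^2\leq|\la\cL W,\Phi\ra|+Cy\|bW\|_{L^2L^2}\lesssim\lambda^{-\frac1{30}}y+\lambda^{-\frac12}y^2+y\|U\|_{[L^2(\Sigma)]}.$$
Take the supremum over $J$ and use \eqref{eq:comp}. We obtain $y^2\leq o(1)(1+y)^2$, so $y=o(1)$. The lemma now follows from \eqref{eq:far} and \eqref{eq:comp}.
\end{proof}

\subsection{Gevrey regularity in time}\label{ss:gev}
Let $w$ be as in Proposition \ref{prop:liou}, and $F=\sigma|w|^2w$. From now on in this section, constants may depend on $w$. Choose $\beta\in C_c^\infty((-1,1))$ with $\sum_{k\in\mathbb Z}\beta(\tau-k)=1$, and set $w_k=\beta(D_t-k)w$. Define $\alpha$ by $3^\alpha=7/4$. Since $7/4>\sqrt3$, we have $\frac12<\alpha<1$.

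\begin{lem}\label{lem:gev}
There is $c>0$ such that $\|w_k\|_{L^\infty H^1(B_R)}\lesssim_Re^{-c|k|^\alpha}$ for all $R$.
\end{lem}

\begin{proof}
\textbf{Step 1 -- products.} For $R\geq R_1$, H\"older's inequality gives, uniformly in $R$,
\begin{equation}\label{eq:holder}
\|Vv\|_{\cZ}\lesssim\|V\|_{L^{14/5}\cap L^3}\|v\|_{L^2(B_R)}+\|V\|_{(L^{7/5}\cap L^{3/2})(|x|>R)}\|v\|_{\cY}.
\end{equation}
Consider convolutions in time of $w$ with measures of uniformly bounded total variation. They are bounded in $L^\infty H^1$ and satisfy \eqref{eq:tight} uniformly. They have no radiation, by dominated convergence. By \eqref{eq:harm}, those with time spectrum in $\{|\tau|\geq\lambda\}$, $\lambda>\mu$, vanish on $\omega$ and so belong to $\mathcal H_\lambda$.

Let $V$ be a product of two such convolutions. By \eqref{eq:tight} and interpolation with $L^2$, the last norm of $V$ in \eqref{eq:holder} tends to $0$ as $R\to\infty$, uniformly in $t$ and $V$. Lemma \ref{lem:high} then gives, uniformly in $V$ and $U$,
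\begin{equation}\label{eq:small}
\|VU\|_{[\cZ]}\leq o(1)\|\cL U\|_{[\cZ]}\qquad\text{for }U\in\mathcal H_\lambda,\ \lambda\to\infty.
\end{equation}

\textbf{Step 2 -- rapid decay.} Let $w^\lambda=\rho(D_t/\lambda)w$ and
$$n(\lambda)=\|\cL(w-w^\lambda)\|_{[\cZ]}=\|(1-\rho(D_t/\lambda))F\|_{[\cZ]}.$$
This is a bounded function of $\lambda$. The time spectrum of $|w^\lambda|^2w^\lambda$ lies in $[-6\lambda,6\lambda]$. So by \eqref{eq:small},
$$n(8\lambda)\lesssim\big\|(|w|^2+|w^\lambda|^2)(w-w^\lambda)\big\|_{[\cZ]}\leq o(1)\,n(\lambda).$$
Thus $n(\lambda)=O(\lambda^{-\infty})$.

Fix $k_0$ so large that Lemma \ref{lem:high} applies to $w_k$ for $|k|\geq k_0$. Set $n_k=\|\cL w_k\|_{[\cZ]}$ for $|k|\geq k_0$, and $n_k=1$ otherwise. Then
$$\|w_k\|_{[\cY]}\lesssim n_k,\qquad N(r):=\sup_{|k|\geq r}n_k=O(r^{-\infty}).$$
For functions with time spectrum in $[k-1,k+1]$, the norm $[X]$ controls the norm $L^\infty X$, uniformly in $k$. We have $Pw_k=D_tw_k-\cL w_k$ and $\cZ\subset H^{-1}$. Local elliptic estimates give
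\begin{equation}\label{eq:ell}
\|w_k\|_{L^\infty H^1(B_R)}\lesssim_R\la k\ra n_k.
\end{equation}
In particular $\|w_k\|_{L^\infty(L^6+L^7)(\R^3)}\lesssim\la k\ra n_k$.

Any $v\in L^6+L^7$ splits as $v\mathbf 1_S+v\mathbf 1_{S^c}$, with $\|v\mathbf 1_S\|_{L^6}+\|v\mathbf 1_{S^c}\|_{L^7}\lesssim\|v\|_{L^6+L^7}$. Interpolate each piece of $w_k$ with the uniform bound in $L^2$. Since $\frac3{14}=\frac45\cdot\frac17+\frac15\cdot\frac12$ and $\la k\ra n_k$ is bounded,
$$\|w_k\|_{L^\infty(L^{14/3}\cap L^6)}\lesssim\la k\ra n_k^{4/5}.$$
Each $w_{k'}$ is bounded in $L^\infty(L^2\cap L^6)$, so the same bound holds for $w_kw_{k'}$ in $L^\infty(L^{7/5}\cap L^3)$. By \eqref{eq:holder} with $R=R_1$,
\begin{equation}\label{eq:tri}
\|w_{k_1}w_{k_2}w_{k_3}\|_{[\cZ]}\lesssim n_{k_1}\la k_2\ra n_{k_2}^{4/5}.
\end{equation}
The same interpolation shows that $w=\sum w_k$ converges absolutely in $L^\infty L^p$ for $2<p\leq6$.

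\textbf{Step 3 -- a recursion.} We can now expand
$$\cL w_k=\sigma\beta(D_t-k)\sum_{|k-k_1+k_2-k_3|\leq4}w_{k_1}\overline{w_{k_2}}w_{k_3}.$$
In each term, let $j\geq l$ be the two largest of $|k_1|,|k_2|,|k_3|$. Then $j\geq|k|-2l-4$, and there are $O(\la l\ra)$ terms for given $k$ and $l$. Fix $l_0\geq1$. Use \eqref{eq:small} when $l\leq l_0$, and \eqref{eq:tri} when $l>l_0$. For $r$ large we get
\begin{equation}\label{eq:rec}
N(r)\leq\eps_{l_0}(r)N(r-2l_0-4)+C\sum_{l>l_0}l^2N(l)^{\frac45}N(j_l),\qquad j_l:=\max(l,r-2l-4).
\end{equation}
Here $\eps_{l_0}(r)\to0$ as $r\to\infty$, and $C$ does not depend on $l_0$.

For $r_*\geq1$ and $0\leq c\leq1$, put
$$\phi(r)=\min(r,r_*)^\alpha,\qquad\Lambda(c)=\sup_{r\geq0}e^{c\phi(r)}N(r).$$
The function $\Lambda$ is finite and continuous, and $\Lambda(0)=N(0)>0$. By concavity, for $j\geq l$,
$$(j+2l)^\alpha-j^\alpha\leq(3^\alpha-1)l^\alpha=\tfrac34l^\alpha.$$
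It follows that $\phi(r)\leq\phi(j_l)+\frac34\phi(l)+4$; this is trivial if $j_l\geq r_*$. As $\frac45=\frac34+\frac1{20}$, inequality \eqref{eq:rec} yields
$$e^{c\phi(r)}N(r)\leq e^{2l_0+4}\eps_{l_0}(r)\Lambda(c)+\delta_{l_0}\Lambda(c)^{\frac74},\qquad\delta_{l_0}:=Ce^4\sum_{l>l_0}l^2N(l)^{\frac1{20}}.$$
By Step 2, we can choose $l_0$ with $\delta_{l_0}(3N(0))^{3/4}\leq\frac14$. Then choose $r_1\geq1$ such that, for $r\geq r_1$, \eqref{eq:rec} holds and $e^{2l_0+4}\eps_{l_0}(r)\leq\frac14$. For $c\leq c_0:=(\log2)/r_1$ we obtain
$$\Lambda(c)\leq\max\Big(2N(0),\ \tfrac14\Lambda(c)+\delta_{l_0}\Lambda(c)^{\frac74}\Big).$$
This excludes the value $\Lambda(c)=3N(0)$. By continuity, $\Lambda(c_0)<3N(0)$. As $c_0$ does not depend on $r_*$, we conclude that $N(r)\leq3N(0)e^{-c_0r^\alpha}$. The lemma follows from \eqref{eq:ell}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:liou}}\label{ss:uc}
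Let $\zeta=\partial_tw-i\mu w$. We must show that $\zeta=0$. This could be approached through \cite{FLL}, but the regularity of $\zeta$ itself allows a short direct proof. We have
$$\cL\zeta=\sigma(2|w|^2\zeta+w^2\bar\zeta),\qquad\zeta=0\ \text{ on }\R\times\omega.$$
By Lemma \ref{lem:gev}, all time derivatives of $w$ are in $L^\infty H^1(B_R)$ for all $R$. By elliptic regularity, $w$ and $\zeta$ are in $L^\infty H^2(B_R)$. In particular $w$ is bounded on $\R\times B_R$.

Fix $B=B_R$ with $R\geq R_0$, and let $\Xi=\zeta/\cosh t$. Then $|\cL\Xi|\lesssim|\Xi|$ on $\R\times B$, and
\begin{equation}\label{eq:Xi}
\|\mathbf 1_{|D_t|>\lambda}\Xi\|_{L^2(\R\times B)}\lesssim e^{-c\lambda^\alpha}.
\end{equation}
Indeed, the terms $w_k$ with $|k|>\lambda/2$ contribute $O(e^{-c\lambda^\alpha})$ by Lemma \ref{lem:gev}. The other terms only involve the frequencies of $1/\cosh t$ above $\lambda/2-1$, which are exponentially small in $L^2(\R)$.

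Take a ball $\omega_0\Subset\omega$. Composing $R^2-|x|^2$ with a diffeomorphism, we find $\eta\in C^\infty(\overline B)$ which is positive in $B$, vanishes on $\partial B$, and has no critical point outside $\omega_0$. Let $\varphi=e^{\gamma\eta}$ and
$$p=G(\xi+i\nabla\varphi)\cdot(\xi+i\nabla\varphi)-\varsigma,\qquad|\varsigma|\leq1.$$
Where $p=0$ we have $|\xi|\lesssim\gamma\varphi$. At such points above $\overline B\setminus\omega_0$,
$$\{\operatorname{Re}p,\operatorname{Im}p\}\geq c\gamma^4\varphi^3-C\gamma^3\varphi^3>0,$$
once $\gamma$ is fixed large enough. This is H\"ormander's condition for the semiclassical Carleman estimate with $h=1/s$ (see \cite{Bu}, \cite[\S7.2]{Zw}). That estimate reads
\begin{equation}\label{eq:carl}
s^{\frac32}\|e^{s\varphi}v\|_{L^2}\lesssim\|e^{s\varphi}(P-\tau)v\|_{L^2},\qquad s\geq s_0,\quad|\tau|\leq s^2,
\end{equation}
for $v\in H^2$ compactly supported in $B\setminus\overline{\omega_0}$.

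Let $\eps>0$, and let $\theta\in C_c^\infty(B)$ be equal to $1$ on $\{\eta\geq\eps\}$. Put $\varphi_\eps=e^{\gamma\eps}$ and $\Pi=\mathbf 1_{|D_t|\leq s^2}$. By \eqref{eq:carl} and Plancherel's theorem, with norms in $L^2(\R\times B)$,
$$s^{\frac32}\|e^{s\varphi}\theta\Pi\Xi\|\lesssim\|e^{s\varphi}\cL(\theta\Xi)\|\lesssim\|e^{s\varphi}\theta\Xi\|+e^{s\varphi_\eps}.$$
Since $2\alpha>1$, \eqref{eq:Xi} gives $\|e^{s\varphi}\theta(1-\Pi)\Xi\|\lesssim e^{Cs-cs^{2\alpha}}\lesssim1$. So $\|e^{s\varphi}\theta\Xi\|\lesssim e^{s\varphi_\eps}$ for $s$ large. Letting $s\to\infty$, we find $\Xi=0$ on $\{\eta>\eps\}$. As $\eps$ and $R$ are arbitrary, $\zeta=0$.\qed

\section{End of the proof}\label{s:end}

In this section $\sigma=1$. We will use three facts.

\smallskip
(a) Let $u_n$ be $A$-solutions on intervals $I_n$. Let $t_n$ be such that $I_n-t_n$ exhausts $\R$ and $\cO_{[t_n-\ell,t_n+\ell]}\to0$ for each $\ell$. Assume that $x_n=0$ for all $n$, or that $|x_n|\to\infty$. By the theorems of Ascoli and Rellich, a subsequence of $u_n(t_n+t,x_n+\cdot)$ converges weakly in $H^1$ for every $t$. If $x_n=0$, the limit is an $A$-solution on $\R$ with $f=0$, and it satisfies \eqref{eq:harm}. If $|x_n|\to\infty$, the limit solves the flat equation $i\partial_tv+\Delta v=|v|^2v$.

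\smallskip
(b) A solution $v\in L^\infty(\R,H^1)$ of the flat equation with no incoming radiation is zero. Indeed, by uniqueness and \cite{GV}, $e^{-it\Delta}v(t)$ converges in $H^1$ as $t\to-\infty$. The limit is $0$, and the mass is conserved.

\smallskip
(c) Summing the Sobolev inequality over unit cubes, for $R\geq0$,
$$\|v\|_{L^3(|x|>R)}^3\lesssim\|v\|_{H^1}^2\sup_{|y|\geq R-1}\|v\|_{L^3(y+B_1)}.$$

We first remove two of the assumptions of Proposition \ref{prop:liou}.

\begin{prop}\label{prop:rig}
Let $w\in L^\infty(\R,H^1)$ solve $\cL w=|w|^2w$. If $w$ has no incoming radiation and satisfies \eqref{eq:harm}, then $w=0$.
\end{prop}

\begin{proof}
Let $\tilde w$ be a limit of $w(t_n+\cdot,x_n+\cdot)$ as in (a). Apply Lemma \ref{lem:tail} with $(t_0,x_0)=(t_n,x_n)$, between the times $-\infty$ and $t_n-\ell$, and let $n\to\infty$. We get
\begin{equation}\label{eq:noin}
|\la\tilde w(-\ell),e^{-i\ell\Delta}\varphi\ra|\leq C_\varphi\ell^{-\frac12},\qquad\varphi\in\mathcal S,\ \ell\geq1.
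\end{equation}
So $\tilde w$ has no incoming radiation. If $|x_n|\to\infty$, then $\tilde w=0$ by (b). By (c) and Rellich's theorem, $w$ satisfies \eqref{eq:tight}.

Now let $x_n=0$ and $t_n\to-\infty$. Apply Lemma \ref{lem:tail} between the times $t_n+\ell$ and $0$. Since $\la w(0),e^{-it_n\Delta}\varphi\ra\to0$, the limit $\tilde w$ has no outgoing radiation either. It inherits \eqref{eq:tight}. By Proposition \ref{prop:liou}, $\tilde w=e^{i\mu t}Q$ with $PQ+\mu Q+|Q|^2Q=0$. Pairing this equation with $Q$ gives $Q=0$.

Hence $w(t)\rightharpoonup0$ as $t\to-\infty$, and by \eqref{eq:tight}, $\|w(t)\|_{L^3}\to0$. On the intervals $[-T,0]$ we have $\cO=0$, and $|\mathcal E|$ is bounded. So Proposition \ref{prop:led} gives bounds independent of $T$. By Proposition \ref{prop:crit} applied to $\bar w(-t)$, the function $e^{-it\Delta}w(t)$ converges in $L^2$ as $t\to-\infty$. The limit is $0$ and the mass is conserved, so $w=0$.
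\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
We may assume that $I$ is bounded. We may also assume $\cO_I\leq1$: in general, cut $I$ into at most $1+\cO_I^2$ such intervals and add the squares of the norms. By Proposition \ref{prop:led}, it remains to bound $|\mathcal E|$.

Suppose that $u_n$ are $A$-solutions on $I_n=[0,T_n]$ with $\cO_{I_n}\leq1$ and $\ell_n:=|\mathcal E_n|^{1/2}\to\infty$. Let $d_n$ be the integrand in \eqref{eq:O}, extended by zero. By the Strichartz estimate, the function
$$t\mapsto\int_{t-\ell_n}^{t+\ell_n}d_n(s)\,ds+\|e^{it\Delta}u_n(0)\|_{L^6}^2$$
has integral at most $2\ell_n+C$. The set $\mathcal E_n\cap[\ell_n,T_n-\ell_n]$ has measure at least $\ell_n^2-2\ell_n$. So it contains times $t_n$ at which this function tends to $0$.

Since $\|u_n(t_n)\|_{L^3}>\delta$, fact (c) provides $x_n$ such that a subsequence of $u_n(t_n+\cdot,x_n+\cdot)$ has a non-zero limit $\tilde w$ as in (a). Apply Lemma \ref{lem:tail} between the times $0$ and $t_n-\ell$. At time $0$,
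$$|\la u_n(0),e^{-it_n\Delta}\varphi(\cdot-x_n)\ra|\leq\|e^{it_n\Delta}u_n(0)\|_{L^6}\|\varphi\|_{L^{6/5}}\to0.$$
So $\tilde w$ satisfies \eqref{eq:noin}, and has no incoming radiation. By (b) or Proposition \ref{prop:rig}, $\tilde w=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness are given by Proposition \ref{prop:gwp}. Bounded trajectories stay in $\overline{B_{R_0}}$, so they form a compact subset of $\{G\xi\cdot\xi=1\}$. Hence, for $c>0$ small, $\omega=\{a>c\}$ is non-empty and satisfies \eqref{eq:ECC}. The solution $u$ solves $\cL u=|u|^2u+f$ with $f=-ia(u+i\nu\partial_tu)$.

(i) Let $\nu>0$ and take $\mu=1/\nu$, so that $u+i\nu\partial_tu=\nu(D_t+\mu)u$. By \eqref{eq:lyap}, both $\|u\|_{L^\infty H^1}$ and $\cO_{\R_+}$ are bounded in terms of $\|u_0\|_{H^1}$. Theorem \ref{thm:obs} gives the space-time bounds. By Proposition \ref{prop:crit}, $u$ scatters in $L^2$, so $M[u(t)]$ converges. By \eqref{eq:lyap}, $E[u(t)]$ converges too, and $u$ scatters in $H^1$.

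(ii) Let $\nu=0$ and take $\mu=1$. Assume that $E[u(t_n)]\leq E_*$ for some sequence $t_n\to+\infty$. By \eqref{eq:lyap}, $\int_0^\infty\!\int a|u|^2\leq\frac12M[u_0]$. Set
$$h_n(T)=\frac12\int_{t_n}^T\!\!\int|\Delta_Ga||u|^2,$$
and suppose that $h_n(T)\leq1$. By \eqref{eq:energy}, on $I=[t_n,T]$ both $\|u\|_{L^\infty H^1}$ and $\iint a|\nabla u|^2$ are bounded independently of $n$ and $T$. The equation gives $\|(D_t+1)u\|_{H^{-1}(\omega)}\lesssim\|u\|_{H^1(\omega)}$, so $\cO_I$ is bounded as well. By Theorem \ref{thm:obs}, $\|u\|_{L^2(I,L^6)}^2\leq C_*$, with $C_*$ independent of $n$ and $T$. For any $\eps>0$ it follows that
$$h_n(T)\leq\frac C\eps\int_{t_n}^\infty\!\!\int a|u|^2+C_*\|\Delta_Ga\|_{L^{3/2}(\{a\leq\eps\})}.$$
Now $\nabla a=0$ on $\{a=0\}$, so $\Delta_Ga=0$ almost everywhere on this set. We can thus fix $\eps$, and then $n$, so that the right-hand side is at most $\frac12$. Since $h_n$ is continuous and $h_n(t_n)=0$, we conclude that $h_n(T)\leq\frac12$ for all $T\geq t_n$.

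The bounds above therefore hold on $[t_n,\infty)$. By \eqref{eq:energy}, $E[u(t)]-h_n(t)$ is non-increasing and bounded below, so $E[u(t)]$ converges. Theorem \ref{thm:obs} and Proposition \ref{prop:crit} show that $u$ scatters in $H^1$.
\end{proof}

\begin{remark}[The condition of \cite{LS}]\label{rk:LS}
Let $\nu=0$ and assume \eqref{eq:LS}, which implies \eqref{eq:ECC}. For $H^2$ data, \cite[Proposition 3.1]{LS} bounds $\sup_tE[u(t)]$ in terms of $\|u_0\|_{H^1}$. By weak compactness and uniqueness, the bound extends to $H^1$ data. So all $H^1$ solutions scatter in $H^1$ in that setting.
\end{remark}

\begin{remark}[Possible growth of the energy]\label{rk:growth}
Let $\nu=0$. Integrating by parts in \eqref{eq:energy} and using Young's inequality,
$$E[u(t)]\leq E[u_0]+C\int_0^t\!\!\int_{a>0}a^{-1}|\nabla a|^2|u|^2.$$
Assume $|\nabla a|\lesssim a\log^2(2+1/a)$. This holds for finite sums of translates and dilates of the bump function $e^{-1/(1-|x|^2)}\mathbf 1_{|x|<1}$. Separating the regions $a\geq t^{-2}$ and $a<t^{-2}$ and using \eqref{eq:lyap}, we get $E[u(t)]=O(\log^4t)$.
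\end{remark}

\begin{remark}[The undamped equation]\label{rk:force}
Let $G$ be non-trapping, let $B$ be any ball, and let $u_0\in H^1$. There are sources $f$ supported in $\R_+\times B$, arbitrarily small in $L^2(\R_+,L^2)$, for which the solution of $\cL u=|u|^2u+f$, $u(0)=u_0$, scatters in $H^1$. Indeed, apply Theorem \ref{thm:main}(i) with $\nu=1$ and a small $a\in C_c^\infty(B)$. By \eqref{eq:lyap}, $\|f\|_{L^2L^2}^2\leq\|a\|_{L^\infty}(\frac12M[u_0]+E[u_0])$.
\end{remark}

\appendix
\section{The focusing case}\label{app:foc}

Consider \eqref{eq:DNLS} with right-hand side $-|u|^2u$, and change the sign of the quartic term in $E$. Let $\nu>0$ and $\mu=1/\nu$. Define
$$H[v]=\la(P+\mu)v,v\ra,\qquad S[v]=E[v]+\frac\mu2M[v]=\frac12H[v]-\frac14\|v\|_{L^4}^4,\qquad d=\inf_{v\neq0}\frac{H[v]^2}{\|v\|_{L^4}^4}.$$
The number $d/4$ is the ground state level. If the infimum is attained, the damped equation has a standing wave $e^{i\mu t}Q$ with $S[Q]=d/4$ and $H[Q]=d$.

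\begin{thm}
Assume that $a\not\equiv0$ and that $\{a>0\}$ satisfies \eqref{eq:ECC}. If $S[u_0]<d/4$ and $H[u_0]<d$, then the focusing equation has a unique solution on $\R_+$, and it scatters in $H^1$.
\end{thm}

\begin{proof}
If $H[v]\leq d$, then $S[v]\geq\frac14H[v]$. Fix $s\in(S[u_0],d/4)$ and let $\mathcal K=\{S\leq s,\ H\leq d\}$. On $\mathcal K$ we have $H\leq4s<d$. We use the subscript $0$ for the quantities associated with $G=\I$. Translating test functions to infinity shows that $d\leq d_0$.

Let $v_n\in\mathcal K$ converge weakly to $v$, and put $r_n=v_n-v$. By weak convergence and the Brezis--Lieb lemma,
$$H[v_n]=H[v]+H[r_n]+o(1),\qquad S[v_n]=S[v]+S[r_n]+o(1).$$
For $n$ large, $H[r_n]\leq d$, so $S[r_n]\geq0$. Hence $S[v]\leq\liminf S[v_n]$ and $v\in\mathcal K$. If instead $v_n(x_n+\cdot)\rightharpoonup v$ with $|x_n|\to\infty$, the same argument with $r_n=v_n-v(\cdot-x_n)$ gives
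\begin{equation}\label{eq:flatwell}
S_0[v]<d_0/4,\qquad H_0[v]<d_0.
\end{equation}

In the proof of Proposition \ref{prop:gwp}, the truncated functional $S_n$ satisfies $S\leq S_n$. It is non-increasing along $u_n$, and $S_n[u_n(0)]\to S[u_0]$. By continuity of $H[u_n(t)]$, we have $u_n(t)\in\mathcal K$ for all $t$ when $n$ is large. We obtain a global solution with values in $\mathcal K$. The proof of uniqueness is unchanged, and \eqref{eq:lyap} follows from the lower semicontinuity of $S$ on $\mathcal K$.

We now repeat \S\ref{s:end} for solutions with values in $\mathcal K$. The sign was used there twice. First, we needed standing waves to vanish. If $Q\in\mathcal K$ and $PQ+\mu Q=|Q|^2Q$, then $H[Q]=\|Q\|_{L^4}^4\leq H[Q]^2/d$. As $H[Q]<d$, this gives $Q=0$.

Second, in (b) we needed flat solutions to scatter. Their data now satisfy \eqref{eq:flatwell}. Let $Q_0$ be the ground state of $-\Delta Q+\mu Q=Q^3$, so that $\frac\mu2M[Q_0]=E_0[Q_0]=d_0/8$. By \cite{DHR}, the flat solution with data $v\in H^1$ scatters in both time directions if
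$$M[v]E_0[v]<M[Q_0]E_0[Q_0],\qquad\|v\|_{L^2}\|\nabla v\|_{L^2}<\|Q_0\|_{L^2}\|\nabla Q_0\|_{L^2}.$$
Under \eqref{eq:flatwell}, $r\mapsto S_0[rv]$ is non-decreasing on $[0,1]$. Since $\frac\mu2ME_0\leq\frac14S_0^2$, the first inequality holds for every $rv$ with $0\leq r\leq1$. If the second one failed for $v$, it would be an equality for some such $rv$. The sharp Gagliardo--Nirenberg inequality would then contradict the first. So (b) holds, and we conclude as in the proof of Theorem \ref{thm:main}(i).
\end{proof}

\end{document}
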